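\documentclass[12pt, oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage[a4paper,left=2.5cm,top=3cm,right=2.5cm,bottom=2.5cm]{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\DeclareMathOperator{\sym}{S}
\newcommand{\f}{\mathcal{F}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}[example]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

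\begin{document}

\title{Basic Cartan complexes under deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caramello and T\"oben proved that the equivariant basic cohomology ring of a Killing foliation on a compact manifold does not change under regular deformations. We give an elementary proof of their theorem, which shows more: the Cartan complexes themselves are isomorphic as differential graded algebras. The reason is that the complexes of nearby foliations are complements of one and the same differential ideal, so no cohomology has to be computed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The leaf closures of a Killing foliation $\f$ are swept out by a transverse action of an Abelian Lie algebra $\fa$, its structural algebra \cite{molino}. This action gives a Cartan complex $C_\fa(\f)$, whose cohomology $H_\fa(\f)$ is the equivariant basic cohomology introduced by O.~Goertsches and D.~T\"oben \cite{goertsches}. On a compact manifold, A.~Haefliger and E.~Salem \cite{haefliger} (see also E.~Ghys \cite{ghys}) express $\f$ as the pullback of the orbit foliation of a subgroup of a torus acting on an orbifold. Moving the subgroup produces a \textit{regular deformation} $\f_t$ of $\f$, which ends at a foliation with closed leaves (see Section \ref{subsection: deformations}).

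The basic Betti numbers of $\f_t$ can vary with $t$. The main theorem of F.~Caramello and D.~T\"oben in \cite[Theorem A]{caramello2} says that the $\R$-algebra $H_\fa(\f_t)$ cannot. In this article we prove it in the following stronger form.

\begin{thmx}\label{theorem: intro}
For a regular deformation $\f_t$ of a Killing foliation $\f$ on a compact manifold, the Cartan complexes $C_\fa(\f)$ and $C_\fa(\f_t)$ are isomorphic as differential graded $\R$-algebras, for every $t$. In particular,
$$H_\fa(\f)\cong H_\fa(\f_t)$$
as graded $\R$-algebras.
\end{thmx}

The proof in \cite{caramello2} passes to the orbifold through an equivalence of holonomy pseudogroups for each $t$. It then compares $H_\fa(\f_t)$ with the equivariant cohomology of the whole torus by the commuting actions principle \cite[Proposition 3.9]{goertsches}, a generalization of a theorem of H.~Cartan \cite{cartan}. That principle carries the weight of the argument. It asserts that a certain inclusion is a quasi-isomorphism, and it is proved in \cite{nicolaescu} and \cite[Appendix A]{lin} by constructing a chain homotopy in the Weil model.

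Our proof needs no quasi-isomorphism. Like \cite{caramello2}, we view all the complexes $C_\fa(\f_t)$ inside a Cartan complex $C$ for the whole torus. For fixed $s$, let $I\subset C$ be the differential ideal generated by the $1$-forms metrically dual to the vector fields that define $\f_s$. An elimination of variables shows that
$$C=C_\fa(\f_t)\oplus I\qquad\text{for all $t$ near $s$.}$$
So all these complexes are isomorphic to $C/I$, and the theorem follows because $[0,1]$ is connected. We work with germs, so the pseudogroup equivalences for $t>0$ are not needed either. From earlier work we import only the construction that defines $\f_t$ and its $\fa$-action.

The ingredients have precedents. The decomposition of forms by a connection, and the substitution of curvature for polynomial variables, are the classical algebra of the Cartan map (see \cite{cartan}, \cite[Chapter 5]{guillemin} and \cite[Sections 4 and 5]{nicolaescu}). Keeping a horizontal distribution fixed while the leaves move is how basic tensors are transported in \cite{caramello1} and \cite[Section 4]{caramello2}. For flows it is the rescaling $\alpha\mapsto\alpha/\alpha(Z)$ of a contact form, familiar from Sasakian and $K$-contact geometry (see \cite{takahashi} and \cite[Section 2]{goertsches2}). What we add is the observation that the \emph{kernel} of the Cartan map then stays fixed. We have not found this observation, or the resulting isomorphism of complexes, in the literature.

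\section{Preliminaries}

This section recalls the definitions behind Theorem \ref{theorem: intro}. All geometric objects are smooth. Algebras are real, unital, nonnegatively graded and graded-commutative.

\subsection{Equivariant basic cohomology}

A foliation $\f$ is locally given by the fibers of submersions onto \textit{local quotients}. A form is \textit{basic} when it is locally a pullback from these quotients, and $\Omega(\f)$ denotes the algebra of basic forms. Suppose an Abelian Lie algebra $\fa$ acts transversely on $\f$, that is, by commuting vector fields on the local quotients which are compatible with the transition maps. Each $X\in\fa$ then acts on $\Omega(\f)$ by a contraction $\iota_X$ and a Lie derivative $\mathcal{L}_X$, both computed on the local quotients. Let $\Omega(\f)^\fa$ be the common kernel of the $\mathcal{L}_X$. The \textit{Cartan complex} is
$$C_\fa(\f):=\sym(\fa^*)\otimes\Omega(\f)^\fa,\qquad d_\fa:=d-\sum_l x^l\iota_{X_l},$$
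where $(X_l)$ is a basis of $\fa$ and the dual basis $(x^l)$ is placed in degree $2$. Its cohomology is $H_\fa(\f)$.

\subsection{Deformations of Killing foliations}\label{subsection: deformations}

Forms, vector fields and foliations on an orbifold $\orb$ are regarded as objects on the disjoint union $U_\orb$ of its charts which are invariant under changes of charts. A \textit{good map} $\Upsilon\colon M\to\orb$ is given by an open cover $\{U_i\}$ of $M$, maps $\Upsilon_i\colon U_i\to U_\orb$, and a continuous cocycle of germs of changes of charts $\gamma_{ij}(m)$, for $m\in U_i\cap U_j$, such that $\Upsilon_i=\gamma_{ij}(m)\circ\Upsilon_j$ near $m$.

Let $\f$ be a Killing foliation, i.e., a complete Riemannian foliation with globally constant Molino sheaf, on a compact manifold $M$. The Haefliger--Salem construction \cite[Theorem 3.4]{haefliger} provides an orbifold $\orb$ with an action of a torus $\T$, a dense contractible subgroup $H<\T$ acting locally freely, and a good map $\Upsilon\colon M\to\orb$ transverse to the orbit foliation $\f_H$, such that $\f=\Upsilon^*\f_H$. Write $\fh\subset\ft$ for the Lie algebras of $H<\T$. In this model the transverse action of the structural algebra $\fa$ is the one induced by $\ft/\fh$.

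Following \cite[Sections 4 and 5]{caramello2}, a \textit{regular deformation} is given by a smooth path of $k$-dimensional subspaces $\fh(t)\subset\ft$, $t\in[0,1]$, with $\fh(0)=\fh$. The corresponding connected subgroups $H(t)$ are required to act locally freely, with orbits transverse to $\Upsilon$, and $H(1)$ is required to be closed. One sets
$$\f_t:=\Upsilon^*\f_{H(t)}$$
and identifies $\fa$ with a fixed subspace of $\ft$ complementary to every $\fh(t)$, so that $\fa\cong\ft/\fh(t)$. If a submersion $\pi$ locally defines $\f_{H(t)}$, then by transversality $\pi\circ\Upsilon_i$ is a submersion locally defining $\f_t$. The two foliations thus share their local quotients. The fundamental vector fields of $\fa\subset\ft$ project to these quotients, and this defines the transverse $\fa$-action on $\f_t$.

\section{Cartan complexes as quotients}

Let $(A,d)$ be a differential graded algebra with derivations $\iota_X$ of degree $-1$, depending linearly on $X\in\ft$, such that
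$$\iota_X^2=0\qquad\text{and}\qquad d\iota_X+\iota_Xd=0.$$
The example to have in mind is the algebra of invariant forms of a torus action. Consider the Cartan complex $C:=\sym(\ft^*)\otimes A$. For a subspace $\fh\subset\ft$ put
$$A_\fh:=\{a\in A\ |\ \iota_Ya=0\text{ for all }Y\in\fh\},\qquad C_\fh:=\sym((\ft/\fh)^*)\otimes A_\fh\subset C.$$
Extend a basis $(Y_j)$ of $\fh$ to a basis $(Y_j,X_l)$ of $\ft$, with dual basis $(y^j,x^l)$. The differential of $C$ is
$$d_\ft=d-\sum_l x^l\iota_{X_l}-\sum_j y^j\iota_{Y_j}.$$
The $x^l$ form a basis of $(\ft/\fh)^*$, and the last sum vanishes on $C_\fh$. Hence $C_\fh$ is a differential subalgebra of $C$, namely the Cartan complex of $A_\fh$ with respect to $\ft/\fh$.

\begin{proposition}\label{prop: quotient}
Let $\theta^1,\dots,\theta^k\in A^1$, and let $I\subset C$ be the ideal generated by the $\theta^i$ and the $d_\ft\theta^i$. If $\fh$ has a basis $Y_1,\dots,Y_k$ for which the matrix $(\iota_{Y_j}\theta^i)$ is invertible over $A^0$, then the projection
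$$C_\fh\longrightarrow C/I$$
is an isomorphism of differential graded algebras.
\end{proposition}

\begin{proof}
The ideal $I$ is the smallest $d_\ft$-stable ideal containing the $\theta^i$. So the projection is a morphism of differential graded algebras, and $I$ does not change when $(\theta^i)$ is multiplied by an invertible matrix over $A^0$. We may therefore assume that $\iota_{Y_j}\theta^i=\delta^i_j$.

Each $a\in A$ is uniquely of the form $b+\theta^1c$ with $b,c\in\ker\iota_{Y_1}$: necessarily $c=\iota_{Y_1}a$, and this choice works. The subalgebra $\ker\iota_{Y_1}$ contains $\theta^2,\dots,\theta^k$ and is stable under the other contractions. Repeating the step gives $A=A_\fh\otimes\Lambda(\theta^1,\dots,\theta^k)$, and so, as graded algebras,
\begin{equation}\label{eq: free}
C=C_\fh\otimes\Lambda(\theta^1,\dots,\theta^k)\otimes\R[y^1,\dots,y^k].
\end{equation}
Furthermore,
\begin{equation}\label{eq: curvature}
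d_\ft\theta^i=\kappa^i-y^i,\qquad\text{where}\quad\kappa^i:=d\theta^i-\sum_l x^l\iota_{X_l}\theta^i.
\end{equation}
Here $\kappa^i\in C_\fh$, because $\iota_{Y_j}d\theta^i=-d\delta^i_j=0$ and $\iota_{X_l}\theta^i\in A^0\subset A_\fh$. Dividing \eqref{eq: free} by $I$ thus means setting the free variables $\theta^i$ and $y^i$ equal to $0$ and $\kappa^i$, respectively. What remains is $C_\fh$.
\end{proof}

The point of this formulation is that $C/I$ does not involve $\fh$, while the hypothesis on $\fh$ is an open condition in our application.

\section{Cartan complexes under deformations}

We return to the setting of Section \ref{subsection: deformations} and take for $A$ the algebra of \textit{germs along $\Upsilon$ of $\ft$-invariant forms}, that is, the global sections of the inverse image under $\Upsilon$ of the sheaf of such forms. Explicitly, an element of $A$ assigns to each $i$ and each $m\in U_i$ the germ $\omega_{i,m}$ at $\Upsilon_i(m)$ of a $\ft$-invariant form on $U_\orb$. We require that $\omega_{j,m}=\gamma_{ij}(m)^*\omega_{i,m}$ and that, locally in $m$, the $\omega_{i,m}$ be germs of a single form. Products, $d$ and $\iota_X$ act germ by germ, and $d\iota_X+\iota_Xd=\mathcal{L}_X=0$. Every invariant form on a neighborhood of $\Upsilon(M)$ in $\orb$ defines an element of $A$.

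\begin{lemma}\label{lemma: pullback}
For each $t$, pullback by $\Upsilon$ induces an isomorphism of differential graded algebras $C_{\fh(t)}\cong C_\fa(\f_t)$.
\end{lemma}

\begin{proof}
Since $\ft=\fh(t)\oplus\fa$, an element of $A_{\fh(t)}$ is a family of $\fa$-invariant $\f_{H(t)}$-basic germs. Let $\pi$ be a submersion defining $\f_{H(t)}$ near $\Upsilon_i(m)$, so that $\pi\circ\Upsilon_i$ defines $\f_t$ near $m$. Basic germs at $\Upsilon_i(m)$ and at $m$ are, respectively, the germs of
$$\pi^*\eta\qquad\text{and}\qquad\Upsilon_i^*\pi^*\eta,$$
for a unique germ $\eta$ on the common local quotient. Hence $\Upsilon_i^*$ is a bijection between them. It respects products, $d$ and $\iota_X$ for $X\in\fa$, since all of these are computed on $\eta$, and so it respects $\fa$-invariance too.

An element of $\Omega(\f_t)^\fa$ therefore lifts to a unique family of basic germs along $\Upsilon$. This family lies in $A_{\fh(t)}$: it is compatible with the $\gamma_{ij}$ by uniqueness, and near $m$ it comes from the single form $\pi^*\eta$. Thus $\Upsilon^*\colon A_{\fh(t)}\to\Omega(\f_t)^\fa$ is an isomorphism. Now tensor with $\sym((\ft/\fh(t))^*)\cong\sym(\fa^*)$.
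\end{proof}

We can now prove Theorem \ref{theorem: intro}.

\begin{theorem}\label{theorem: main}
The differential graded algebras $C_\fa(\f_t)$, $t\in[0,1]$, are all isomorphic. Consequently, so are the graded $\R$-algebras $H_\fa(\f_t)$.
\end{theorem}

\begin{proof}
Choose a $\T$-invariant Riemannian metric $\mathrm{g}$ on $\orb$, by averaging, and bases $Y_1(t),\dots,Y_k(t)$ of $\fh(t)$ depending continuously on $t$. Fix $s\in[0,1]$. The invariant forms
$$\theta^i:=\mathrm{g}(Y_i(s),\,\cdot\,)$$
generate a differential ideal $I\subset C$. The matrix of invariant functions
$$\iota_{Y_j(t)}\theta^i=\mathrm{g}(Y_i(s),Y_j(t))$$
is positive definite for $t=s$, since $H(s)$ acts locally freely. As $\Upsilon(M)$ is compact, for all $t$ near $s$ its determinant vanishes nowhere on $\Upsilon(M)$, so the matrix is invertible over $A^0$. For these $t$, Lemma \ref{lemma: pullback} and Proposition \ref{prop: quotient} give
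$$C_\fa(\f_t)\cong C_{\fh(t)}\cong C/I.$$
The right-hand side does not depend on $t$. The isomorphism class of $C_\fa(\f_t)$ is thus locally constant on $[0,1]$, hence constant.
\end{proof}

This completes the proof. We close by describing the isomorphism and comparing it with earlier constructions.

\begin{remark}
For $t$ near $s$, normalize the $\theta^i$ so that $\iota_{Y_j(t)}\theta^i=\delta^i_j$. By the proof of Proposition \ref{prop: quotient}, the isomorphism $C_{\fh(s)}\to C_{\fh(t)}$ is given on $a\in A_{\fh(s)}$ and $u\in(\ft/\fh(s))^*$ by
$$a\longmapsto\prod_j\big(1-\theta^j\iota_{Y_j(t)}\big)a,\qquad u\longmapsto u+\sum_j u(Y_j(t))\,d_\ft\theta^j.$$
The first formula keeps a form unchanged on $\bigcap_j\ker\theta^j$ and makes it vanish along the new leaves. As pointed out in \cite[Section 4]{caramello2}, a map of this kind need not commute with $d$. The correction of the polynomial variables in the second formula is what makes it commute with $d_\fa$.
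\end{remark}

\begin{remark}
In cohomology we recover the very isomorphism of \cite{caramello2}. Indeed, by \eqref{eq: free} and \eqref{eq: curvature}, the complex $C$ is the tensor product of $C_{\fh(t)}$ with the Koszul complex $\Lambda(\theta^i)\otimes\R[d_\ft\theta^i]$, whose cohomology is $\R$. Hence $I$ is acyclic and the inclusion induces an isomorphism $j_t\colon H(C_{\fh(t)})\to H(C)$. This is the case of the commuting actions principle used there. Each of our local isomorphisms changes a cocycle by an element of $I$, so their composite induces $j_t^{-1}\circ j_0$, whatever the choices made. By naturality under $\Omega(\orb)^\T\to A$, this is the map constructed in \cite[Section 5]{caramello2}.
\end{remark}

\begin{example}
Consider H.~Nozawa's example from \cite[Section 5]{caramello2}, where $M=\orb=\mathbb{S}^3\times\mathbb{S}^1$ is a principal $\mathbb{T}^2$-bundle over $\mathbb{S}^2$. Let $Z_1$ generate the Hopf action and $Z_2$ the rotation of the second factor, both with period $1$. Let $\alpha$ and $\beta$ be the standard connection forms dual to them, so that $d\alpha\in\Omega^2(\mathbb{S}^2)$ and $d\beta=0$. Take
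$$\fh(t)=\R\big((1-t)Z_1+tZ_2\big),\qquad\fa=\R(Z_1-Z_2).$$
Moving $t$ from an irrational value to $0$ or to $1$ is a regular deformation. With $\eta_t:=t\alpha-(1-t)\beta$ we have
$$C_\fa(\f_t)=\Omega(\mathbb{S}^2)\otimes\Lambda(\eta_t)\otimes\R[x],\qquad d_\fa\eta_t=t\,d\alpha-x.$$
The single form $\theta=\alpha+\beta$ works for all $t$. The resulting isomorphism $C_\fa(\f_s)\to C_\fa(\f_t)$ is the identity on $\Omega(\mathbb{S}^2)$ and sends
$$\eta_s\longmapsto\eta_t,\qquad x\longmapsto x+(s-t)\,d\alpha.$$
For $s\neq t$ it does not preserve the ideal $(x)$, so it does not descend to the basic complexes. This is consistent with the change in the basic Betti numbers: the leaf spaces of $\f_0$ and $\f_1$ are $\mathbb{S}^2\times\mathbb{S}^1$ and $\mathbb{S}^3$.
\end{example}

\begin{thebibliography}{99}

\bibitem{caramello1} F. Caramello, D. T\"oben: \textit{Positively curved Killing foliations via deformations}, Trans. Amer. Math. Soc. \textbf{372} (2019), 8131--8158.

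\bibitem{caramello2} F. Caramello, D. T\"oben: \textit{Equivariant basic cohomology under deformations}, arXiv:1908.05266.

\bibitem{cartan} H. Cartan: \textit{La transgression dans un groupe de Lie et dans un espace fibr\'e principal}, in: Colloque de topologie (espaces fibr\'es), Bruxelles, 1950, 57--71.

\bibitem{ghys} E. Ghys: \textit{Feuilletages riemanniens sur les vari\'et\'es simplement connexes}, Ann. Inst. Fourier \textbf{34} (1984), 203--223.

\bibitem{goertsches2} O. Goertsches, H. Nozawa, D. T\"oben: \textit{Equivariant cohomology of $K$-contact manifolds}, Math. Ann. \textbf{354} (2012), 1555--1582.

\bibitem{goertsches} O. Goertsches, D. T\"oben: \textit{Equivariant basic cohomology of Riemannian foliations}, J. Reine Angew. Math. \textbf{745} (2018), 1--40.

\bibitem{guillemin} V. Guillemin, S. Sternberg: \textit{Supersymmetry and Equivariant de Rham Theory}, Springer-Verlag, 1999.

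\bibitem{haefliger} A. Haefliger, E. Salem: \textit{Riemannian foliations on simply connected manifolds and actions of tori on orbifolds}, Illinois J. Math. \textbf{34} (1990), 706--730.

\bibitem{lin} Y. Lin, R. Sjamaar: \textit{A Thom isomorphism in foliated de Rham theory}, arXiv:2001.11848.

\bibitem{molino} P. Molino: \textit{Riemannian Foliations}, Progress in Mathematics \textbf{73}, Birkh\"auser, 1988.

\bibitem{nicolaescu} L. Nicolaescu: \textit{On a theorem of Henri Cartan concerning the equivariant cohomology}, arXiv:math/0005068.

\bibitem{takahashi} T. Takahashi: \textit{Deformations of Sasakian structures and its application to the Brieskorn manifolds}, T\^ohoku Math. J. \textbf{30} (1978), 37--43.

\end{thebibliography}

\end{document}
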